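\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

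\title{Exponentially accurate normal forms in 2D magnetic wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semiclassical magnetic Laplacian in $\R^2$ in a region where the field is positive and real-analytic. We prove that it has a Birkhoff normal form whose remainder at energy $E$ is $O(e^{-c/E})$, uniformly for $h\le E\le E_0$, and we show by an example that the exponent $1/E$ is optimal. In particular, the normal form gives the eigenvalues of size $O(h)$ in a magnetic well up to $O(e^{-c/h})$, where Raymond and V\~u Ng\d{o}c obtained $O(h^\infty)$. The field needs to be analytic only near the well.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the magnetic Laplacian $\HH_h=(-ih\nabla-\A)^2$ on $\R^2$, where $\A$ is smooth and $B=\partial_1A_2-\partial_2A_1$ is positive. A classical particle of small energy $E$ turns quickly around a center, which drifts at speed $O(E)$. In quantum mechanics the rotation is quantized into Landau levels, and each level carries a Hamiltonian with one degree of freedom. We ask how accurately the levels can be separated from each other.

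For smooth fields, Raymond and V\~u Ng\d{o}c \cite{RVN} conjugate $\HH_h$ to a normal form that commutes with a harmonic oscillator. Their remainder vanishes to infinite order in the energy and in $h$. They deduce that, in a magnetic well, the normal form gives the eigenvalues below $C_1h$ up to $O(h^\infty)$. A close normal form is due to Ivrii \cite{Iv}, and the bottom of the spectrum was analyzed by Helffer and Kordyukov \cite{HK11,HK15}. Reductions of this kind have since been carried out in higher dimensions and by other methods \cite{Mo,Ch,BFRV}, with errors measured in powers of $h$.

For analytic fields one expects exponential accuracy. Guedes Bonthonneau, Raymond and V\~u Ng\d{o}c \cite[Section 2]{GRV} point out that a normal form with an analytic symbol and a remainder $O(e^{-c/h})$ would be useful, and that the divergence of the Birkhoff series stands in the way. They avoid the question and prove directly that the lowest eigenfunctions of a non-degenerate well decay exponentially. For this they assume that $B$ and a primitive of $\partial_2B$ are bounded and holomorphic in a strip. The tunneling formula of \cite{FGMR} also concerns the lowest eigenvalues, under global assumptions. Outside the magnetic setting, exponentially accurate reductions are known in classical averaging \cite{Nei}, and in quantum adiabatic theory for a fixed isolated band \cite{Nen,Sj93,MS}. To our knowledge, no exponentially accurate normal form has been obtained for $\HH_h$.

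\vskip 1em

We construct one here, under a local assumption, for all the Landau levels up to an index of order $1/h$. The main step is an estimate of the Birkhoff series. We first bound its term of order $k$ on the levels $n\le k$, one level at a time, by means of a Riccati equation. This term is a polynomial in the fast variables, so interpolation then bounds it on all the other levels.

\subsection*{Landau levels}

Let $\Omega\subset\R^2$ be a bounded open set, and assume that $B$ is real-analytic near $\overline\Omega$. Lemma~\ref{lem:chart} provides a chart $x=\kappa(q)\in\C$ in which $B\,dq_1\wedge dq_2=i\,dx\wedge d\bar x$. We set $V=\kappa(\Omega)$ and $b=B\circ\kappa^{-1}$. On $L^2(\C)$, let
\[
\fa=h\partial_{\bar x}+x/2,\qquad \fc=h\partial_x+\bar x/2 .
\]
Then $[\fa,\fa^*]=[\fc,\fc^*]=h$, $[\fa,\fc]=[\fa,\fc^*]=0$ and $x=\fa+\fc^*$. The kernel of $\fa$ is the Bargmann space $\FF$. We identify $L^2(\C)$ with $\ell^2(\N)\otimes\FF$ by
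\[
e_n\otimes\varphi=(h^nn!)^{-1/2}\fa^{*n}\varphi,\qquad n\ge0 .
\]
On the $n$-th level $e_n\otimes\FF$, the oscillator $\II=2\fa^*\fa+h$ equals $E_n=(2n+1)h$.

The variable of the factor $\FF$ is the guiding center, and we denote it by $z$. We write $T(f)=\Pi f\Pi$ for Toeplitz operators, where $\Pi$ is the orthogonal projection on $\FF$. The Bargmann transform turns $T(f)$ into the Weyl quantization on $L^2(\R)$ of a Gaussian average of $f$, which is the representation used in \cite{RVN}.

\subsection*{Main results}

In Section~\ref{sec:formal} we construct a formal Birkhoff normal form of $\HH_h$. On the $n$-th level its symbol is a series $\sum_{k\ge0}h^{k+1}f_k(n,z)$. Our first result bounds its terms.

\begin{theo}\label{theo:formal}
The functions $f_k$ are real, they are polynomials of degree at most $k+1$ in $n$, and $f_0=(2n+1)b$. There is $C>0$ such that, for all $n,k\in\N$, $\beta\in\N^2$ and $z\in V$,
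\[
|\partial^\beta f_k(n,z)|\le C^{k+|\beta|+1}\,(n+1)^{k+1}\,k!\,\beta! .
\]
\end{theo}

This suggests stopping the series at an order proportional to $1/E_n$. For $\gamma>0$ we set
\[
\NN_h=\bigoplus_{n\ge0}F_n,\qquad F_n=\sum_{0\le k\le\gamma/E_n}h^{k+1}\,T\big(1_Vf_k(n,\cdot)\big).
\]
This operator commutes with $\II$. The next statement is our main theorem, and it should be compared with \cite[Theorem 1.6]{RVN}.

\begin{theo}\label{theo:main}
Let $\chi\in C_c^\infty(V;[0,1])$, and let $\Gamma$ be a compact subset of the interior of $\{\chi=1\}$. For every small enough $\gamma>0$ there are $c,C,E_*>0$ with the following property. For $0<h\le E\le E_*$, set $Q=1_{\II\le E}\otimes T(\chi)$. There is an operator $U:L^2(\C)\to L^2(\R^2)$, with $\|U\|\le2$ and $\|\HH_hU\|\le C$, such that:
\begin{enumerate}
\item $\|(\HH_hU-U\NN_h)Q\|+\|(U^*U-1)Q\|\le Ce^{-c/E}$;
\item $\|1_{\R^2\setminus\Omega}\,UQ\|\le Ce^{-c/E}$;
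\item every $\psi\in H^1(\R^2)$ supported in $\kappa^{-1}(\Gamma)$ satisfies
\[
\|\psi\|\le2\|QU^*\psi\|+CE^{-1/2}\|(-ih\nabla-\A)\psi\| .
\]
\end{enumerate}
\end{theo}

The last item says that the normal form misses no state of low energy. Taking $E$ of order $h$, we obtain the spectrum in a well of any shape, including at energies where several Landau levels overlap.

\begin{theo}\label{theo:spectrum}
Let $\inf B\le C_1<C_2$. Assume that $\{B\le C_2\}$ is compact and that $B$ is analytic near this set. Take $\Omega=\{B<C_2\}$, an integer $n_1\ge C_2/\inf B$ and $\gamma$ small, and let
\[
\widetilde\NN_h=\bigoplus_{n\le n_1}\widetilde F_n,\qquad \widetilde F_n=F_n+C_2E_n\,T(1_{\C\setminus V}).
\]
Let $\lambda_j(h)$ and $\mu_j(h)$, $j\ge1$, be the min-max values of $\HH_h$ and $\widetilde\NN_h$. There are $c,C>0$ such that, for $h$ small,
\[
|\lambda_j(h)-\mu_j(h)|\le Ce^{-c/h}\qquad\text{whenever }\min(\lambda_j(h),\mu_j(h))\le C_1h .
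\]
Moreover, $\|\psi\|_{L^2(\R^2\setminus\Omega)}\le Ce^{-c/h}\|\psi\|$ for every eigenfunction $\psi$ of $\HH_h$ with eigenvalue at most $C_1h$.
\end{theo}

Thus, at a fixed distance from the well, the decay rate of \cite{GRV} holds for excited states and without global analyticity. We can also sum the expansions of \cite{HK11,RVN} with exponential accuracy.

\begin{cor}[Bottom of the well]\label{cor:low}
Assume that $B$ has a unique minimum, which is non-degenerate and smaller than $\liminf_\infty B$, and that $B$ is analytic near that point. For each $j$ there are numbers $\lambda_{j,k}$ with $|\lambda_{j,k}|\le C^{k+1}k!$ such that, for every small $\gamma>0$ and some $c>0$,
\[
\lambda_j(h)=\sum_{1\le k\le\gamma/h}\lambda_{j,k}h^k+O(e^{-c/h}).
\]
\end{cor}

We turn to optimality. A normal form with remainder $\eps$ provides quasimodes of accuracy $\eps$ in a single Landau level. It also provides a projection on that level which commutes locally with $\HH_h$ up to $\eps$. We show that, in general, neither exists when $\eps$ is much smaller than $e^{-C/E}$.

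Let $\HH_h^0$ be the operator whose potential is the unit angular vector $e_\theta$, so that $B=1/|q|$. Its $n$-th Landau level is made of the eigenfunctions with $n$ radial nodes. Let $\mathcal A=\{1/4<|q|<4\}$.

\begin{theo}\label{theo:sharp}
There are $C>0$ and a complex neighborhood of $\overline{\mathcal A}$ with the following property. Let $n\ge C$ and $E=(2n+1)h\le1/C$. There are normalized eigenfunctions $\psi_n,\psi_{n+1}$ of $\HH_h^0$, of levels $n$ and $n+1$ and concentrated in $\mathcal A$, and a real potential $\A'$, such that $\A'-e_\theta$ is holomorphic and bounded by $e^{-1/E}$ in that neighborhood, and $\HH_h'=(-ih\nabla-\A')^2$ satisfies:
\begin{enumerate}
\item if $\|\psi-\psi_n\|\le1/2$ and $\mu\in\R$, then $\|(\HH_h'-\mu)\psi\|_{L^2(\mathcal A)}\ge h^Ce^{-C/E}$;
\item there are $\Psi_\pm\in C_c^\infty(\mathcal A)$, of norm at most $2$ and energy $O(E)$, such that
\[
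|\langle[\HH_h',J]\Psi_+,\Psi_-\rangle|\ge h^Ce^{-C/E}
\]
for every self-adjoint contraction $J$ with $\langle J\psi_n,\psi_n\rangle-\langle J\psi_{n+1},\psi_{n+1}\rangle\ge1/2$.
\end{enumerate}
\end{theo}

\noindent\emph{Comments on the results.} The factor $h^C$ is absorbed in the exponential when $E\le1/|\log h|$. In that range the upper and lower bounds differ only by the constant in the exponent (see Remark~\ref{rem:sharp}). We do not determine this constant. The fields of Theorem~\ref{theo:sharp} depend on $h$ and $n$, within a bounded set of analytic functions, and we do not exhibit a single field that realizes the lower bound. In Theorem~\ref{theo:main}, $U$ depends on $E$ while $\NN_h$ does not.

\vskip 1em

\noindent\emph{Organization of the paper.} Theorem~\ref{theo:formal} is proved in Section~\ref{sec:formal} and Theorem~\ref{theo:main} in Section~\ref{sec:quant}. Section~\ref{sec:spec} contains the proofs of Theorem~\ref{theo:spectrum} and Corollary~\ref{cor:low}. Section~\ref{sec:sharp} constructs the example of Theorem~\ref{theo:sharp}. The constants $c,C$ may change from line to line.

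\section{Analytic Birkhoff normal form}\label{sec:formal}

\subsection{Darboux coordinates}

\begin{lem}\label{lem:chart}
Let $\Delta\supset\overline\Omega$ be an open disc. There is a smooth embedding $\kappa:\Delta\to\C$, analytic near $\overline\Omega$, such that $\kappa^*(i\,dx\wedge d\bar x)=B\,dq_1\wedge dq_2$.
\end{lem}

\begin{proof}
We use Moser's argument. Write $x=(x_1+ix_2)/\sqrt2$. The embedding $(x_1,x_2)=(q_1,\int_0^{q_2}B(q_1,s)\,ds)$ has Jacobian $B$. Approximate it in $C^2$, on a larger disc, by a polynomial embedding $\kappa_1$ with Jacobian $B_1$. Let $u$ be the Newtonian potential of $B-B_1$, cut off outside a neighborhood of $\overline\Delta$. Then $\nabla u$ is small, and it is analytic near $\overline\Omega$. The time-one flow $\phi$ of $-\nabla u/((1-t)B_1+tB)$ satisfies $\phi^*(B\,dq)=B_1\,dq$. We take $\kappa=\kappa_1\circ\phi^{-1}$.
\end{proof}

Define symmetric operators $D_1,D_2$ by $\fa=i(D_1+iD_2)/\sqrt2$. They are the magnetic momenta for the field $dx_1\wedge dx_2$. As in \cite{HK15,GRV}, we change variables and gauge and multiply by $b^{1/2}$. This gives a unitary map $J_0:L^2(\kappa(\Delta))\to L^2(\Delta)$ such that
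\begin{equation}\label{eq:H}
\widehat\HH:=J_0^{-1}\HH_hJ_0=\sum_{j,k}D_jG^{jk}(x)D_k+h^2G^0(x).
\end{equation}
Here $G=(d\kappa\,d\kappa^{\mathsf T})\circ\kappa^{-1}$ is positive definite and $\det G=b^2$. All the coefficients are real, and analytic near $\overline V$.

\subsection{Formal series and their norms}

Let $\EE$ be the space of formal series in $z_1,\bar z_1,\hbar$ whose coefficients are real-analytic functions of $z_2\in V$. The indeterminate $\hbar$ must be distinguished from the number $h$. We write $z^\alpha=\bar z^{\alpha_1}z^{\alpha_2}$. The \emph{degree} of $z_1^\alpha\hbar^l$ is $|\alpha|+2l$, and $\OO_k$ is the set of series with no term of degree less than $k$. The product
\[
f\star g=\sum_{j,k\ge0}\frac{\hbar^j(-\hbar)^k}{j!\,k!}\,\big(\partial_{z_1}^j\partial_{z_2}^kf\big)\big(\partial_{\bar z_1}^j\partial_{\bar z_2}^kg\big)
\]
describes the composition of operators when $z_1,z_2$ stand for $\fa,\fc^*$ and the conjugate variables are written on the left. Complex conjugation corresponds to the adjoint.

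Multiplication by $g(x)$ corresponds to $g(z_1+z_2)$, expanded in powers of $z_1,\bar z_1$. If $\pi_j$ is the linear form that corresponds to $D_j$, the symbol of \eqref{eq:H} is therefore
\[
p^0=\sum\pi_j\star G^{jk}(z_1+z_2)\star\pi_k+\hbar^2G^0(z_1+z_2).
\]
The symbol of $\II$ is $\iota=2|z_1|^2+\hbar=\pi_1\star\pi_1+\pi_2\star\pi_2$.

At a point $w\in V$ we expand $f=\sum f_{\alpha\beta l}(w)\,z_1^\alpha(z_2-w)^\beta\hbar^l$, and we call $d=|\alpha|+|\beta|+2l$ the \emph{weight} of a term. For $0<r\le\rho$ we set
\begin{equation}\label{eq:norm}
\|f\|_{r,\rho}=\sup_{L\ge1,\ w\in V}\ \sum_{d\le L}|f_{\alpha\beta l}(w)|\,r^{|\alpha|+2l}\rho^{|\beta|}L^{-l}e^{-d^2/L}.
\end{equation}
This plays the role of the norms of Boutet de Monvel and Kr\'ee \cite{BK}. We call $f$ \emph{analytic} if one of these norms is finite. Taking $L=d$, one sees that this is equivalent to
\begin{equation}\label{eq:analytic}
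|f_{\alpha\beta l}(w)|\le C^{d+1}d^{\,l}.
\end{equation}

\begin{lem}\label{lem:lie}
We have $\|f\star g\|_{r,\rho}\le\|f\|_{r,\rho}\|g\|_{r,\rho}$. Moreover, there is an absolute constant $\eta\in(0,10^{-5})$ with the following property. Let $S_t\in\OO_2$ be polynomial in $t$, with
\begin{equation}\label{eq:small}
\|S_t\|_{2r,2\rho}\le\eta r^2\qquad(0\le t\le1).
\end{equation}
For $f\in\OO_2$, let $f_t=\Phi_tf$ be the solution of
\begin{equation}\label{eq:flow}
\partial_tf_t=-\tfrac i\hbar[S_t,f_t],\qquad f_0=f .
\end{equation}
Then $\|f_t\|_{r/2,\rho/2}+\|\partial_tf_t\|_{r/2,\rho/2}\le3\|f\|_{r,\rho}$ for $0\le t\le1$.
\end{lem}

\begin{proof}
Fix $L$ and $w$, and let $|\cdot|_\lambda$ be the sum in \eqref{eq:norm} with radii $(\lambda r,\lambda\rho)$. Let $m,m'$ be monomials of weights $d,d'$. All the terms of $m\star m'$ have weight $d+d'$. Those with $j$ new factors $\hbar$ have numerical coefficients of total size at most $(dd')^j/j!$, and each new factor $\hbar$ gains at least $1/L$. Hence
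\[
|m\star m'|_\lambda\le e^{dd'/L}e^{-2dd'/L}|m|_\lambda|m'|_\lambda ,
\]
which proves the first claim.

If $d,d'\ge2$, then $\hbar^{-1}[m,m']$ has weight $d+d'-2\ge\max(d,d')$. It contributes only if this weight is at most $L$. In that case, for $\frac12\le\lambda\le1$,
\[
\frac{|\hbar^{-1}[m,m']|_\lambda}{|m|_\lambda|m'|_\lambda}\le\frac{8L}{r^2}\big(e^{dd'/L}-1\big)e^{(d^2+d'^2-(d+d'-2)^2)/L}\le\frac{8e^8}{r^2}\,dd' .
\]
It follows that $|\hbar^{-1}[S_t,f]|_{\lambda'}\le C\eta(\lambda-\lambda')^{-1}|f|_\lambda$ for $\frac12\le\lambda'<\lambda\le1$. We divide $[\frac12,1]$ into $j$ equal steps. The $j$-th term of the Dyson series of \eqref{eq:flow} and its $t$-derivative are then bounded by $(2C\eta j)^j|f|_1/(j-1)!$. The sum over $j\ge1$ is at most $|f|_1$ if $\eta$ is small.
\end{proof}

Since $S_t\in\OO_2$, condition \eqref{eq:small} persists when $r$ and $\rho$ decrease.

\subsection{Construction of the normal form}

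Until the end of Section~\ref{sec:model} we use only two properties of $p^0$. It is a real analytic element of $\OO_2$. Its part of degree $2$ is $\sum G^{jk}(z_2)\,\pi_j\star\pi_k$, with $G$ symmetric, uniformly positive definite and of determinant $b^2$.

\begin{lem}\label{lem:prelim}
There are real series $S^1,\dots,S^m$, independent of $t$, which satisfy \eqref{eq:small} for all small $r\le\rho$ and have the following property. The successive images $p^1,\dots,p^m$ of $p^0$ under their time-one flows are real and analytic, and
\[
p:=p^m=b\,\iota+R,\qquad R\in\OO_4 .
\]
\end{lem}

\begin{proof}
Let $s=\sum s^{jk}(z_2)\,\pi_j\star\pi_k$, with $(s^{jk})$ real and symmetric. On the terms of degree $2$, the flow of $s$ acts for each $z_2$ as the linear Hamiltonian flow of this quadratic form. The matrix $(G/b)^{-1/2}$ is positive with determinant $1$, so its logarithm is traceless and analytic in $z_2$. We can thus choose $s$ so that the time-one linear flow is $(G/b)^{-1/2}$. This turns the part of degree $2$ into $b\iota$. Since $\|s\|_{2r,2\rho}\le Cr^2$, we may take $S^1=\dots=S^{m-1}=s/(m-1)$ with $m$ large.

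Next, for any function $g(z_2)$,
\begin{equation}\label{eq:homol}
\tfrac i\hbar[b\iota,\,g\,z_1^\alpha\hbar^l]=2i(\alpha_1-\alpha_2)\,bg\,z_1^\alpha\hbar^l+\text{terms of higher degree}.
\end{equation}
In degree $3$ we always have $\alpha_1\ne\alpha_2$, so a real $S^m$ of degree $3$ removes the cubic terms. Its norm is $O(r^3)$. Lemma~\ref{lem:lie} shows that each $p^j$ is analytic.
\end{proof}

We call a series \emph{diagonal} if all its terms have $\alpha_1=\alpha_2$. The Birkhoff normal form is not unique, and our estimates use a particular normalization, that of Deprit \cite{Dep}.

\begin{lem}\label{lem:birkhoff}
There is a real $S_t\in\OO_4$, with no diagonal term and polynomial in $t$ in each degree, such that $N_t=\Phi_t(b\iota+tR)$ is diagonal for all $t$.
\end{lem}

\begin{proof}
Let $S_{t,k}$ be the part of degree $k$ of $S_t$. The part of degree $k\ge4$ of $N_t$ is that of $\frac i\hbar[b\iota,\int_0^tS_{t',k}\,dt']$, plus terms that involve only $R$ and the $S_{t',j}$ with $j<k$. These terms are polynomial in $t$ and vanish at $t=0$. By \eqref{eq:homol}, there is exactly one admissible $S_{t,k}$ that cancels their non-diagonal part.
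\end{proof}

We now represent $\EE$ by matrices. Let $\tau=\hbar^{1/2}$, $ae_n=\sqrt n\,e_{n-1}$ and $\nn=a^*a$. We replace $z_1^\alpha$ by $\tau^{|\alpha|}a^\alpha$, where $a^\alpha=a^{*\alpha_1}a^{\alpha_2}$. Then $f\in\EE$ becomes a series $\sum\tau^kA_k(z_2)$, in which the matrix $A_k$ changes the level by at most $k$. The product $\star$ becomes the matrix product, combined with $\star$ in $z_2$. We write $A_{k\beta}(w)$ for the Taylor coefficients of $A_k$ at $w$.

The functions of Theorem~\ref{theo:formal} are defined by
\[
N_1e_n=\sum_{k\ge0}\hbar^{k+1}f_k(n,z_2)\,e_n .
\]
They are real polynomials of degree at most $k+1$ in $n$, and $f_0=(2n+1)b$.

Let $\sU_t$ be the matrix series that solves $\partial_t\sU_t=\sU_t\star(iS_t/\hbar)$ with $\sU_0=1$. It is unitary, and $\Phi_tf=\sU_t^*\star f\star\sU_t$. Since $S_t\in\OO_4$, we have $\sU_t=1+O(\tau^2)$, and its coefficient of order $k$ changes the level by at most $2k$. The column $u=u^{(n)}=\sU_te_n$ satisfies
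\begin{equation}\label{eq:column}
(b\iota+tR)\star u=u\star F,\qquad u^*\star\partial_tu=0,
\end{equation}
where $F=e_n^*N_te_n$. The second equation holds because $S_t$ has no diagonal term. It is Kato's parallel transport condition \cite{Ka}.

\subsection{Estimates on one Landau level}

Fix $w\in V$, an integer $K\ge2$ and $\sigma^2\le\rho^2/K$. For series with scalar, vector or operator values we set
\[
|y|_\sigma=\sum_{k+|\beta|\le K}\|y_{k\beta}(w)\|\,\sigma^k\rho^{|\beta|}e^{-(k+|\beta|)^2/K}.
\]
This seminorm is submultiplicative, by the computation in Lemma~\ref{lem:lie}.

\begin{prop}\label{prop:column}
There are $\rho,\eps,C>0$ such that, for all $n\le K$, $w\in V$ and $t\in[0,1]$, and for $\sigma^2=\eps/((n+1)K)$,
\[
|u-e_n|_\sigma+|\partial_tu|_\sigma\le1,\qquad|F/\hbar|_\sigma\le C(n+1).
\]
\end{prop}

\begin{proof}
Write $u=(e_n+y)\star v$, where $v=e_n^*u$ and $y\perp e_n$. Set
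\[
Y=(\nn-n)y,\qquad X=\hbar^{-1}R\star(e_n+y).
\]
We project the first equation of \eqref{eq:column} on $e_n$ and on its orthogonal complement. This gives
\begin{gather}
v\star(F/\hbar)\star v^{-1}=(2n+1)b+t\,e_n^*X,\label{eq:F}\\
2b\star Y=-(2n+1)[b,y]-t(1-e_ne_n^*)X+t\,y\star(e_n^*X).\label{eq:riccati}
\end{gather}
The second identity is a Riccati equation of Bloch's type \cite{Bl}. All its coefficients are polynomials in $t$, so it holds for complex $|t|\le2$. We estimate its terms, noting that $|y|_\sigma\le|Y|_\sigma$.

\smallskip\noindent\emph{The terms containing $b$.} Fix $\rho$ so small that $|b-b(w)|_\sigma\le b(w)/2$. Then $|2b\star Y|_\sigma\ge b(w)|Y|_\sigma$. The commutator of two monomials of weights $d,d'\le K$, one of them scalar, is bounded by the product of their seminorms times
\[
2\big(e^{dd'\sigma^2/\rho^2}-1\big)e^{-2dd'/K}\le2dK\sigma^2/\rho^2 .
\]
Hence $(2n+1)|[b,y]|_\sigma\le C(n+1)K\sigma^2|y|_\sigma\le C\eps|Y|_\sigma$.

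\smallskip\noindent\emph{The term $X$.} Up to order $K$, the coefficients of $e_n+y$ lie in the levels $j\le3K$. Let $\xi$ be a vector in these levels. We use \eqref{eq:analytic}, the inequality $d^{\,l}\le e^dl!$ and $\|a^\alpha\xi\|\le\|(\nn+|\alpha|)^{|\alpha|/2}\xi\|$. For $2\le k\le K$ they give
\begin{align*}
\|(\hbar^{-1}R)_{k\beta}\,\xi\|&\le C^{k+|\beta|}\|(\nn+k+2)^{(k+2)/2}\xi\|\\
&\le C'^{\,k+|\beta|}K^{(k-2)/2}\|(\nn+1)^2\xi\| .
\end{align*}
There is no term with $k<2$, because $R\in\OO_4$. Since $\sigma^2K\le\eps$, we can sum over $k$ and $\beta$ when $\rho$ and $\eps$ are small. We obtain $|X|_\sigma\le C\sigma^2|(\nn+1)^2(e_n+y)|_\sigma$. For $j\le3K$ we have
\[
(j+1)^2\le8K(n+1)\max(1,|j-n|).
\]
Therefore $|X|_\sigma\le C\eps(1+|Y|_\sigma)$.

\smallskip\noindent\emph{Conclusion.} Equation \eqref{eq:riccati} now gives $|Y|_\sigma\le C\eps(1+|Y|_\sigma)^2$, with $C$ independent of $n,K,w,\eps$. The left side is continuous in $\eps$ and vanishes at $\eps=0$. So $|Y|_\sigma\le4C\eps$ as long as $4C\eps<1$. By Cauchy's inequality, $|\partial_ty|_\sigma=O(\eps)$ on $[0,1]$.

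The second equation of \eqref{eq:column} reads
\[
\partial_tv=-(1+y^*\star y)^{-1}\star y^*\star\partial_ty\star v,\qquad v|_{t=0}=1 .
\]
By Gronwall's lemma, $|v-1|_\sigma+|\partial_tv|_\sigma=O(\eps)$. This gives the bound on $u$, and \eqref{eq:F} gives the bound on $F$.
\end{proof}

In particular, for $n\le K$ and $k+|\beta|\le K$,
\begin{equation}\label{eq:ucoef}
\|u^{(n)}_{k\beta}\|\le C^{k+|\beta|}\big((n+1)K\big)^{k/2}.
\end{equation}

\subsection{Proof of Theorem~\ref{theo:formal}}

For $n\le k+1$ we apply Proposition~\ref{prop:column} with $K=2k+|\beta|+2$. It gives
\[
|\partial^\beta f_k(n,\cdot)|\le C^{k+|\beta|+1}(n+1)^{k+1}K^k\beta! ,
\]
and $K^k\le e^Kk!$. For $n>k+1$ we use Newton's interpolation formula. If $P$ is a polynomial of degree at most $k+1$, it gives
\[
|P(n)|\le\sum_{j\le k+1}\binom nj2^j\max_{0\le i\le k+1}|P(i)|\le\Big(\frac{2en}{k+1}\Big)^{k+1}\max_{0\le i\le k+1}|P(i)| .
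\]
We take $P=\partial^\beta f_k(\cdot,z)$, and the theorem follows. \qed

\smallskip
The same idea bounds the generator. Let $S_t^{<K}$ be the sum of the terms of $S_t$ of degree less than $K$.

\begin{prop}\label{prop:generator}
There are $c_1,C>0$ such that $\|S_t^{<K}\|_{2r,2\rho}\le Cr^4$ whenever $\rho$ is small, $r\le\rho$, $r^2K\le c_1$ and $t\in[0,1]$.
\end{prop}

\begin{proof}
The part of degree $k$ of $S_t$ is $\tau^kM(z_2)$, where $M=\sum_{|\alpha|\le k}c_\alpha a^\alpha$. The entry $iM_{n'n}$ is the coefficient of $\tau^{k-2}$ in $u^{(n')*}\star\partial_tu^{(n)}$. Apply Proposition~\ref{prop:column} with $K'=k+|\beta|$ in place of $K$, and decrease $\sigma^2$ to $\eps/(K'(K'+1))$. For $n,n'\le k$ we get
\[
|\partial^\beta M_{n'n}|/\beta!\le C^{K'}K'^{\,k}\le C'^{\,K'}k^k .
\]
The expectation of $M$ in a coherent state gives
\[
\sum_\alpha c_\alpha\zeta^\alpha=e^{-|\zeta|^2}\sum_{n,n'}M_{n'n}\frac{\bar\zeta^{n'}\zeta^n}{\sqrt{n'!\,n!}} .
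\]
So $c_\alpha$ is a combination of the entries with $n,n'\le k$. The coefficients have total size at most $C^k(\alpha!)^{-1/2}\le C'^{\,k}k^{-|\alpha|/2}$. For $|\alpha|+2l=k$ we deduce
\[
|(S_t)_{\alpha\beta l}|\le C^{k+|\beta|}k^{k/2}k^l .
\]
Only degrees $k\le L$ occur in \eqref{eq:norm}. The norm is thus at most $\sum_{4\le k<K}(Cr\sqrt k)^k$, which is $O(r^4)$ if $c_1$ is small.
\end{proof}

\section{Quantization of the normal form}\label{sec:quant}

We need a local Toeplitz calculus with exponentially small errors. General theories are developed in \cite{RSV,Del}. Our symbols are large matrices with exponentially large norms, so we prove the few facts that we use. From now on $\rho$ is fixed and small.

\subsection{Composition of Toeplitz operators}

All cutoffs $\chi$ belong to $C_c^\infty(V;[0,1])$, and $\chi\prec\chi'$ means that $\chi'=1$ near $\supp\chi$. Let $P_\ell$ be the projection on the levels $n\le\ell$, and let $\varphi_w\in\FF$ be the normalized coherent state at $w$. We set
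\begin{equation}\label{eq:Q}
Q_{\chi,\ell}=P_\ell\otimes T(\chi)=\frac1{\pi h}\int\chi(w)\,P_\ell\otimes\varphi_w\varphi_w^*\,dw .
\end{equation}
The kernel of $\Pi$ has modulus $(\pi h)^{-1}e^{-|z-z'|^2/2h}$. Hence, if $\chi\prec\chi'$ and $f$ is bounded with matrix values,
\begin{equation}\label{eq:local}
\|(1-T(\chi'))T(f)T(\chi)\|\le Ce^{-c/h}\sup\|f\| .
\end{equation}
For the same reason, $T(1_V)T(\chi)=T(\chi)+O(e^{-c/h})$.

For a matrix series $A$ we define
\[
\Op_L(A)=\sum_{k<L}h^{k/2}\,T(1_VP_{4L}A_kP_{4L}).
\]
Fix a small $\varrho\le\rho/6$. We say that $A$ has \emph{size $M$ at order $L$} if
\[
h^{k/2}\|P_{4L}A_{k\beta}(w)P_{4L}\|\le M4^{-k}\varrho^{-|\beta|}\qquad(k+|\beta|\le L,\ w\in V).
\]
In that case the terms of $\Op_L(A)$ of order at least $k$ have total norm at most $2M4^{-k}$. We have $\|P_{4L}a^\alpha P_{4L}\|\le(4L)^{|\alpha|/2}$ and $e\sqrt{4/500}<1/4$. Therefore
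\begin{equation}\label{eq:size}
f\in\EE\text{ has size }\|f\|_{r,\rho/2}\text{ at order $L$, if }500hL\le r^2 .
\end{equation}

\begin{lem}\label{lem:comp}
Given $\chi$, there are $c,C>0$ such that the following holds for $hL\le c$ and $\ell\le4L$. Let $A,A'$ have sizes $M,M'$ at order $L$, and assume that $\Ran(A'_kP_\ell)\subset\Ran P_{4L}$ for $k<L$. Then
\[
\big\|\big(\Op_L(A)\Op_L(A')-\Op_L(A\star A')\big)Q_{\chi,\ell}\big\|\le CMM'h^{-1}2^{-L}.
\]
\end{lem}

\begin{proof}
The range condition allows us to compress $A$ and $A'$ to $\Ran P_{4L}$. We may assume that $\varrho$ is less than the distance from $\supp\chi$ to $\partial V$. By \eqref{eq:Q}, it is enough to test on $\xi\otimes\varphi_w$, with $w\in\supp\chi$ and $\xi\in\Ran P_\ell$ a unit vector.

For $j\le L-k$, Taylor's formula gives
\[
h^{k/2}\Big\|1_VA_k(z)-\sum_{|\beta|<j}A_{k\beta}(w)(z-w)^\beta\Big\|\le M4^{-k}\big(C|z-w|/\varrho\big)^j
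\]
when $|z-w|<\varrho$. Elsewhere the same bound holds term by term. If $\varphi$ is the product of $\varphi_w$ and a holomorphic polynomial of degree at most $L$, then
\[
\||z-w|^j\varphi\|\le(2hL)^{j/2}\|\varphi\|\qquad(j\le L).
\]
So, if $c$ is small, each power of $z-w$ gains a factor $1/4$, as does each power of $\tau$. We expand first $A'$ and then $A$. Up to $O(MM'L^C4^{-L})$, the vector $\Op_L(A)\Op_L(A')(\xi\otimes\varphi_w)$ equals
\[
\sum_{k+k'+|\beta|+|\beta'|<L}h^{(k+k')/2}A_{k\beta}A'_{k'\beta'}\xi\otimes T\big((z-w)^\beta\big)T\big((z-w)^{\beta'}\big)\varphi_w .
\]
By the Leibniz formula and $h^jj!\le c^j$, the series $A\star A'$ has size $CL^CMM'$, with $\varrho/2$ in place of $\varrho$. We can therefore expand $\Op_L(A\star A')(\xi\otimes\varphi_w)$ in the same way. We obtain the same sum, because $\star$ preserves the weight, and because $T(f)T(g)=T(f\star g|_{\hbar=h})$ holds exactly for polynomials.
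\end{proof}

Since $x-w=\fa+(\fc^*-w)$, a unit vector $\xi\in\Ran P_\ell$ satisfies
\begin{equation}\label{eq:moment}
\||x-w|^j(\xi\otimes\varphi_w)\|\le\big(2h(\ell+j)\big)^{j/2}.
\end{equation}
Let $g$ be bounded on $\C$ and analytic near $\overline V$. Expand $g(x)$ at $w$ using \eqref{eq:moment}, and expand $\Op_L(g(z_1+z_2))$ as in the proof above. The two polynomials agree, since $\bar x^jx^k=(\fa^*+\fc)^j(\fa+\fc^*)^k$. Thus, for $hL$ small,
\begin{equation}\label{eq:mult}
\big\|\big(g(x)-\Op_L(g(z_1+z_2))\big)Q_{\chi,2L}\big\|\le Ch^{-1}2^{-L}.
\end{equation}

\subsection{An Egorov theorem for small generators}

\begin{prop}\label{prop:egorov}
Given $\chi\prec\chi'$, there are $r_1,C>0$ with the following property. Let $S_t$ be real and satisfy \eqref{eq:small} with $r\le r_1$. Assume that $L=\lfloor r^2/(2000h)\rfloor\ge h^{-1/3}$. Then there is a contraction $\sW$ on $L^2(\C)$ such that, for $f\in\OO_2$ and $0\le\ell\le L$,
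\begin{gather}
\|(\sW^*\sW-1)Q_{\chi,L}\|+\|(\sW\sW^*-1)Q_{\chi,L}\|\le Ce^{-L/2},\label{eq:W1}\\
\|(\Op_L(f)\sW-\sW\Op_L(\Phi_1f))Q_{\chi,L}\|\le C\|f\|_{r,\rho}\,e^{-L/2},\label{eq:W2}\\
\|(1-Q_{\chi',2\ell})\sW Q_{\chi,\ell}\|+\|(1-Q_{\chi',2\ell})\sW^*Q_{\chi,\ell}\|\le Ce^{-\ell/2}.\label{eq:W3}
\end{gather}
\end{prop}

\begin{proof}
Let $W_t\in\EE$ solve $\partial_tW_t=\frac ihW_t\star S_t$ with $W_0=1$. Here we divide by the number $h$. The series $W_t$ is unitary for $\star$. By submultiplicativity,
\begin{equation}\label{eq:Wnorm}
\|W_t\|_{r',\rho/2}\le e^{\eta r'^2/h}\qquad(r'\le r/2).
\end{equation}
So $W_t$ has size $e^{L/100}$ at order $L$. This growth is smaller than the gain $2^{-L}$ of Lemma~\ref{lem:comp}. We choose $r_1$ so that the errors $e^{-c/h}$ in \eqref{eq:local} are at most $e^{-L}$.

Let $X=\Op_L(W_1)$ and $Q'=Q_{\chi',2L}$. By Lemma~\ref{lem:comp}, $(X^*X-1)Q'$ and $(XX^*-1)Q'$ are $O(e^{-L/2})$. Let $X=\sW|X|$ be the polar decomposition. We have $|X|-1=(|X|+1)^{-1}(X^*X-1)$, and $X^*=\sW^*|X^*|$. This gives \eqref{eq:W1}, and also
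\begin{equation}\label{eq:polar}
\|(\sW-X)Q'\|+\|(\sW^*-X^*)Q'\|\le Ce^{-L/2}.
\end{equation}

Next,
\[
\partial_t(W_t\star f_t\star\overline W_t)=(1-\hbar/h)\,W_t\star\partial_tf_t\star\overline W_t .
\]
By Lemma~\ref{lem:lie}, it follows that $W_1\star f_1-f\star W_1=(1-\hbar/h)g$, where $g$ has size $3e^{3L/100}\|f\|_{r,\rho}$. The sum defining $\Op_L((1-\hbar/h)g)$ telescopes, and only the terms of $g$ of orders $L-2$ and $L-1$ remain. With Lemma~\ref{lem:comp}, this proves \eqref{eq:W2} for $X$. Since $(1-Q')\Op_L(f_1)Q_{\chi,L}=O(e^{-L}\|f\|_{r,\rho})$, we can replace $X$ by $\sW$ using \eqref{eq:polar}.

Finally let $\ell<k<L$. We apply \eqref{eq:size} at order $k$, and \eqref{eq:Wnorm} with $r'^2=500hk$. On $\Ran P_\ell$, the term of order $k$ of $X$ or $X^*$ then has norm at most $4^{-k}e^{500\eta k}\le e^{-k}$. The terms of order $k\le\ell$ map $\Ran P_\ell$ into $\Ran P_{2\ell}$. With \eqref{eq:local} and \eqref{eq:polar}, this gives \eqref{eq:W3}.
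\end{proof}

\subsection{Normal form for the quantization of $p^0$}\label{sec:model}

Fix $\chi_0\prec\chi\prec\chi_1$. We fix $r_0$ small enough for Proposition~\ref{prop:egorov} to apply to $S^1,\dots,S^m$ and to the finitely many intermediate cutoffs used below. We obtain contractions $\sW_1,\dots,\sW_m$, with $L_0=\lfloor r_0^2/(2000h)\rfloor$. Then we choose $\gamma$ small, and finally $E_*$ small.

\begin{prop}\label{prop:model}
Let $h\le E\le E_*$. Let $n$ be the largest integer with $E_n\le E$, and set $Q=Q_{\chi,n}$ and $\ell=\lfloor2^{-m-1}n\rfloor$. There is an operator $Z$, with $\|Z\|\le2$, such that
\[
(Z^*Z-1)Q,\qquad(\Op_{L_0}(p^0)Z-Z\NN_h)Q,\qquad(1-Q_{\chi_1,L_0})ZQ
\]
are $O(e^{-c/E})$. Moreover, for all $u\in L^2(\C)$,
\begin{equation}\label{eq:complete}
\|u\|\le2\|QZ^*u\|+C\|(1-Q_{\chi_0,\ell})u\|+Ce^{-\ell/2}\|u\| .
\end{equation}
\end{prop}

\begin{proof}
Let $K=2\lfloor\gamma/E\rfloor+3\le3\gamma/E$. Let $\NN'$ be the quantization of the terms of $N_1$ of degree less than $K$. On a level $j\le n$, the difference $\NN_h-\NN'$ consists of the terms with $\gamma/E<k\le\gamma/E_j$. By Theorem~\ref{theo:formal}, they are $O((C\gamma)^k)$. Hence $(\NN_h-\NN')P_n=O(e^{-c/E})$.

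Let $\chi\prec\chi'\prec\chi_1$. We claim that there are an integer $L\in[K,2^{-m-2}L_0]$ and an operator $X$, with $\|X\|\le2$, such that
\begin{equation}\label{eq:X}
(X^*X-1)Q,\qquad(\Op_L(p)X-X\NN')Q,\qquad(1-Q_{\chi',3L})XQ
\end{equation}
are $O(e^{-c/E})$. We distinguish two cases.

\smallskip\noindent\emph{Low levels: $n\le K$.} We take $L=K$ and $X=\Op_K(\sU_1P_n)$. Note that $(n+1)Kh\le3\gamma$. The coefficient of order $k$ of $\sU_1P_n$ has at most $4k+1$ non-zero diagonals, and its columns satisfy \eqref{eq:ucoef}. So $(\sU_1-1)P_n$ has size $1/20$ at order $K$ if $\gamma$ is small. In particular,
\begin{equation}\label{eq:near}
\|X-P_n\otimes T(1_V)\|\le1/10 .
\end{equation}
The series $p$ and $N_1P_n$ have bounded sizes, by \eqref{eq:size} and Theorem~\ref{theo:formal}. We apply Lemma~\ref{lem:comp} to the identities
\[
(\sU_1P_n)^*\star\sU_1P_n=P_n,\qquad p\star\sU_1P_n=\sU_1P_n\star N_1P_n .
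\]
The errors are $O(h^{-1}2^{-K})$, and $h^{-1}\le(2K+3)/E$ in this case. With \eqref{eq:local}, this proves the claim.

\smallskip\noindent\emph{High levels: $n>K$.} We take $r^2=c_1/K$ and $L=\lfloor r^2/(2000h)\rfloor$. If $\gamma$ is small, then $L\ge n$, and so $L^2\ge nK\ge c/h$. If $E_*$ is small, then $L\le2^{-m-2}L_0$, and $S_t^{<K}$ satisfies \eqref{eq:small} by Proposition~\ref{prop:generator}. Let $X$ be the contraction that Proposition~\ref{prop:egorov} associates with this generator. The image of $p$ under its flow has bounded size at order $L$, and it agrees with $N_1$ in degrees less than $K$. Its quantization therefore equals $\NN'+O(4^{-K})$ on $\Ran P_n$. This proves the claim.

\smallskip\noindent\emph{Conclusion.} On $\Ran P_{3L}$ we have $\Op_L(p)=\Op_{L_0}(p)+O(4^{-L})$. We set $Z=\sW_1\cdots\sW_mX$. By \eqref{eq:W3}, each factor $\sW_j$ at most doubles the level and slightly enlarges the cutoff, up to $O(e^{-L})$. Since $2^m\cdot3L\le L_0$, we can apply \eqref{eq:W1} and \eqref{eq:W2} to each factor in turn. Together with \eqref{eq:X}, this gives the first three estimates.

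To prove \eqref{eq:complete}, let $\zeta=\|(1-Q_{\chi_0,\ell})u\|+e^{-\ell/2}\|u\|$ and $u'=\sW_m^*\cdots\sW_1^*u$. By \eqref{eq:W1} and \eqref{eq:W3}, there is $\chi_0'\prec\chi$ such that
\[
\|u'\|=\|u\|+O(\zeta),\qquad u'=Q_{\chi_0',2^m\ell}\,u'+O(\zeta).
\]
For high levels, one more such step gives $\|QX^*u'\|=\|u\|+O(\zeta)$. For low levels, \eqref{eq:near} gives $\|QX^*u'\|\ge\frac9{10}\|u\|-C\zeta$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Choose $\chi_0=1$ near $\Gamma$. Let $\theta\in C_c^\infty(\kappa(\Delta);[0,1])$ be equal to $1$ near $\overline V$, and set
\[
U=J_0\,\theta\,P_{2L_0}Z .
\]
We can write $\widehat\HH\theta=\sum_{|\alpha|\le2}g_\alpha(x,h)\,\fa^{*\alpha_1}\fa^{\alpha_2}$. The $g_\alpha$ are polynomials in $h$, with coefficients that are bounded on $\C$ and analytic near $\overline V$. Hence $\|\HH_hU\|\le C$. If $r_0$ is small, \eqref{eq:mult} and \eqref{eq:moment} give, for $\chi_1\prec\chi_2$,
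\[
\big(\widehat\HH\theta-\Op_{L_0}(p^0)\big)Q_{\chi_1,L_0}=O(e^{-c/h}),\qquad1_{\C\setminus V}(x)\,Q_{\chi_2,2L_0}=O(e^{-c/h}).
\]
In particular $\theta P_{2L_0}$ acts as the identity on $Q_{\chi_1,L_0}$ and on $\Op_{L_0}(p^0)Q_{\chi_1,L_0}$, up to $O(e^{-c/h})$. Items (1) and (2) now follow from Proposition~\ref{prop:model}.

For item (3), let $u=J_0^{-1}\psi$ and $\zeta^2=\langle\II u,u\rangle/E$. By \eqref{eq:H} and $\II\ge h$, we have $\zeta\le CE^{-1/2}\|(-ih\nabla-\A)\psi\|$. Since $(\ell+1)h\ge cE$,
\[
\|(1-P_\ell)u\|\le C\zeta,\qquad e^{-\ell/2}\|u\|\le C(h/E)^{1/2}\|u\|\le C\zeta .
\]
Moreover,
\[
\|(1-T(\chi_0))P_\ell u\|^2\le\frac1{\pi h}\sum_{j\le\ell}\int(1-\chi_0(w))\,|\langle u,e_j\otimes\varphi_w\rangle|^2\,dw .
\]
The function $u$ is supported in $\Gamma$. By \eqref{eq:moment}, with an exponent equal to a small multiple of $1/h$, the right side is $O(e^{-c/h})\|u\|^2$. Since $U^*\psi=Z^*P_{2L_0}u$, it remains to apply \eqref{eq:complete} to $P_{2L_0}u$. \qed

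\section{Spectral theory}\label{sec:spec}

We work under the assumptions of Theorem~\ref{theo:spectrum}, and we set $\delta=(C_2-C_1)/6$. In this section, \emph{negligible} means $O(e^{-c/h})$ for some $c>0$.

\subsection{Localization of the eigenfunctions of the normal form}

\begin{lem}\label{lem:loc}
Fix $n$. The spectrum of $\widetilde F_n$ in $(-\infty,(C_1+2\delta)h]$ consists of $O(h^{-1})$ eigenvalues. The corresponding normalized eigenfunctions are negligible in $L^2$ outside $\{b\le C_1+4\delta\}$.
\end{lem}

\begin{proof}
The operator $\widetilde F_n-C_2E_n$ has a symbol of size $O(h)$ supported in $\overline V$. Its trace norm is therefore $O(1)$, which gives the first claim.

Let $(\mu,\varphi)$ be such an eigenpair. By Theorem~\ref{theo:formal}, the series $g=\sum\hbar^kf_k(n,z_2)-\mu/h$ is analytic. On $V'=\{C_1+\frac52\delta<b<C_1+5\delta\}$ its leading term is at least $\delta/2$. For small $r$ and $\rho$, a Neumann series at each $w\in V'$ bounds the sums \eqref{eq:norm} of its $\star$-inverse $g'$, uniformly in $\mu$.

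Let $\chi\in C_c^\infty(V';[0,1])$ be equal to $1$ on the shell $\Sigma=\{C_1+3\delta\le b\le C_1+4\delta\}$. We apply Lemma~\ref{lem:comp} and \eqref{eq:local} on $V'$, with $L$ a small multiple of $1/h$. They show that
\[
h^{-1}(\widetilde F_n-\mu)\Op_L(g')T(\chi)-T(\chi)
\]
is negligible. Taking adjoints, we see that $T(\chi)\varphi$ is negligible, and so is $1_\Sigma\varphi$.

Let $O=\C\setminus\{b\le C_1+\frac72\delta\}$. The shell contains a neighborhood of $\partial O$. By the Gaussian decay of $\Pi$, the vector $\Pi1_O\varphi-1_O\varphi$ is then negligible. On $O$, the symbol of $\widetilde F_n-\mu$ is at least $\delta h$. Hence
\[
0=\langle(\widetilde F_n-\mu)\varphi,\Pi1_O\varphi\rangle\ge\delta h\|1_O\varphi\|^2-Ce^{-c/h}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo:spectrum}}

We apply Theorem~\ref{theo:main} with $\Gamma=\{b\le C_1+4\delta\}$, with $\chi=1$ on $\{b\le C_1+5\delta\}$, and with $E=Mh$ for a large constant $M$. We include in $\widetilde\NN_h$ all the levels with $E_n\le E$. This does not change its spectrum below $C_2h$.

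Let $\mathcal G$ be the spectral subspace of $\widetilde\NN_h$ for $(-\infty,(C_1+2\delta)h]$. By Lemma~\ref{lem:loc}, $1-Q$ is negligible on $\mathcal G$. The operator $(\widetilde\NN_h-\NN_h)Q$ is negligible too. So, up to negligible errors, $U$ is an isometry on $\mathcal G$ and intertwines $\widetilde\NN_h$ with $\HH_h$.

Let $P$ be the orthogonal projection on $U\mathcal G$. Then $\HH_h$ differs negligibly, in norm, from
\[
P\HH_hP\oplus(1-P)\HH_h(1-P).
\]
The eigenvalues of the first block are the $\mu_j\le(C_1+2\delta)h$, up to negligible errors. We claim that the second block is bounded below by $(C_1+\delta)h$. The estimate on the eigenvalues then follows from the min-max principle. It also follows that $(1-P)\psi$ is negligible for a normalized eigenfunction $\psi$ with eigenvalue at most $C_1h$. Item (2) of Theorem~\ref{theo:main} then gives the localization of $\psi$.

Suppose that the claim fails. There are then $\lambda<(C_1+\delta)h$ and a unit vector $\psi\perp U\mathcal G$ such that $(\HH_h-\lambda)\psi$ is negligible. Let $\theta$ be smooth, equal to $0$ on $\{B\le C_1+2\delta\}$ and to $1$ on $\{B\ge C_1+3\delta\}$. The inequality $\HH_h\ge hB$ and the localization formula give
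\[
(C_1+2\delta)h\|\theta\psi\|^2\le\|(-ih\nabla-\A)(\theta\psi)\|^2\le\lambda\|\theta\psi\|^2+Ch^2 .
\]
So $\|\theta\psi\|=O(h^{1/2})$. The energy of $(1-\theta)\psi$ is at most $C_2h$. If $M$ is large, item (3) of Theorem~\ref{theo:main} therefore gives $\|QU^*\psi\|\ge1/4$.

On the other hand, the adjoint of item (1) shows that $Q(\widetilde\NN_h-\lambda)U^*\psi$ is negligible. Since $\|[\Pi,\chi]\|=O(h^{1/2})$, we have $\|[Q,\widetilde\NN_h]\|=O(h^{3/2})$. Hence $(\widetilde\NN_h-\lambda)QU^*\psi=O(h^{3/2})$. The component of $QU^*\psi$ in $\mathcal G$ is negligible, because $\psi\perp U\mathcal G$. On $\mathcal G^\perp$ we have $\widetilde\NN_h-\lambda\ge\delta h$. Thus $\|QU^*\psi\|=O(h^{1/2})$, which is a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor:low}}

Take $C_1>\min B$ and $C_2$ close to $\min B$. By Theorem~\ref{theo:spectrum}, $\lambda_j(h)$ differs negligibly from the $j$-th eigenvalue $\mu_j(h)$ of $\widetilde F_0$. This is a problem with one degree of freedom, of the kind studied in \cite{DelWKB,Re}. We treat it with the tools above.

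Let $w_0$ be the minimum point of $b$. Identify $e_n$ with the normalized vector $(z-w_0)^n\varphi_{w_0}\in\FF$. In the Taylor series of $\sum\hbar^kf_k(0,z)$ at $w_0$, replace $(\bar z-\bar w_0)^i(z-w_0)^{i'}$ by $z_1^i\star\bar z_1^{i'}$. We obtain a real analytic series $g\in\EE$, independent of $z_2$. The Taylor expansion in Lemma~\ref{lem:comp} shows that $(h^{-1}\widetilde F_0\otimes1-\Op_{L_0}(g))Q_{\chi_1,L_0}$ is negligible.

For a suitable constant $c_0$, the series $g-\min B-c_0\hbar$ has the two properties required of $p^0$, with $b$ replaced by a constant $\omega>0$. Its Birkhoff coefficients $g_k(n)$ are constants, and they obey Theorem~\ref{theo:formal}. Apply Proposition~\ref{prop:model} to this series with $E=E_{j-1}$, and let it act on $e_{j-1}\otimes\varphi_w$, where $\chi=1$ near $w$. We find that
\[
\nu_j=h\min B+c_0h^2+\sum_{k\le\gamma/E_{j-1}}h^{k+2}g_k(j-1)
\]
lies at a negligible distance from the spectrum of $\widetilde F_0$.

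By Lemma~\ref{lem:loc}, we may smooth the symbol of $\widetilde F_0$ near $\partial V$. The harmonic approximation at a non-degenerate minimum \cite{Sj92} then gives, for each fixed $i$,
\[
\mu_i(h)=h\min B+h^2\big(c_0+(2i-1)\omega\big)+o(h^2).
\]
So the eigenvalue close to $\nu_j$ is $\mu_j(h)$. Finally, truncating the sum at a smaller multiple of $1/h$ changes it negligibly. \qed

\section{Resonances between Landau levels}\label{sec:sharp}

In this section we prove Theorem~\ref{theo:sharp}. We use polar coordinates $(r,\theta)$. Two neighboring levels contain states with the same energy whose angular momenta differ by about $2/E$. We couple them by an analytic perturbation.

\subsection{The unperturbed operator}

On functions of angular momentum $\ell\ge1$,
\[
\HH_h^0=-h^2(\partial_r^2+r^{-1}\partial_r)+(h\ell/r-1)^2 .
\]
This is a planar hydrogen atom (see \cite{SRRR}). Its spectrum below $1$ consists of the simple eigenvalues $1-\ell^2/(j+\ell+\frac12)^2$, $j\ge0$. Set
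\[
m=2\lceil1/E\rceil,\qquad\ell_j=(2j+1)m/2,\qquad\nu=\frac m{m+1},\qquad y=\frac{2\nu r}h .
\]
For every $j$, the eigenfunction of level $j$ and angular momentum $\ell_j$ has the same eigenvalue $\lambda=1-\nu^2\le E$. It is $\psi_j=(2\pi)^{-1/2}e^{i\ell_j\theta}u_j(r)$, with
\[
u_j=\frac{2\nu}h\,Z_j^{-1/2}y^{\ell_j}e^{-y/2}\mathcal L_j(y),\qquad Z_j=j!\,(2\ell_j+j)!\,(2\ell_j+2j+1).
\]
Here $\mathcal L_j$ is the monic Laguerre polynomial of degree $j$ and parameter $2\ell_j$.

We only use the indices $n-1\le j\le n+2$. If $n$ is large and $E$ is small, they satisfy $0.9\le h\ell_j\le1.1$, and $h\ell_n\ge1$. In each of these four sectors, $\lambda$ is at distance at least $ch$ from the rest of the spectrum.

\subsection{The coupling}

Let $P$ be a real polynomial of degree at most $2$, and set
\[
\A'=(1+t\phi)e_\theta,\qquad\phi=r^mP(y)\cos(m\theta).
\]
Then $\HH_h'=\HH_h^0+t\mathcal V+t^2\phi^2$, where $\mathcal V=-(\phi D+D\phi)$ and $D=-ihr^{-1}\partial_\theta-1$. The operator $\mathcal V$ changes the angular momentum by $\pm m$. Let $v_j=\langle\mathcal V\psi_j,\psi_{j+1}\rangle$.

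\begin{lem}\label{lem:coupling}
There is $P$, with coefficients $O(h^{-C})$, such that $v_{n-1}=v_{n+1}=0$ and $v_n\ge ch$.
\end{lem}

\begin{proof}
Set $s=j+1$. Then $v_j=\int r^mP(y)(r-hms)u_ju_{j+1}\,dr$. Since $m+\ell_j+\ell_{j+1}=2\ell_{j+1}$, orthogonality gives
\[
v_j=w_j\Lambda_P(s),\qquad w_j=\Big(\frac h{2\nu}\Big)^m\frac{(j+1)!\,(2\ell_{j+1}+j+1)!}{\sqrt{Z_jZ_{j+1}}} .
\]
Here $\Lambda_P(s)$ is the coefficient of $\mathcal L_{j+1}$ when $P(y)(y-2\nu ms)\mathcal L_j$ is expanded in the monic Laguerre polynomials of parameter $2\ell_{j+1}$.

Write $(x)_i=x(x+1)\cdots(x+i-1)$. By Rodrigues' formula, the coefficient of $\mathcal L_{j+1}$ in $y^{s+i}$ is $\binom{s+i}i(2\ell_{j+1}+s+1)_i$. Moreover,
\[
\mathcal L_j=\sum_i(-1)^i\binom ji(2\ell_j+j-i+1)_i\,y^{j-i}.
\]
So the coefficients of $\mathcal L_{j+1}$ in $\mathcal L_j$, $y\mathcal L_j$, $y^2\mathcal L_j$ and $y^3\mathcal L_j$ are
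\[
0,\qquad1,\qquad(6m+4)s,\qquad(m+1)\big((26m+15)s^2+m+3\big).
\]
It follows that $\Lambda_1,\Lambda_y,\Lambda_{y^2}$ are polynomials in $s$ of degrees $0,1,2$. Their leading coefficients are at least $1$, and all their coefficients are $O(m^2)$. We choose $P$ such that $\Lambda_P(s)=1-(s-n-1)^2$. Then $v_{n\pm1}=0$, and
\[
v_n=w_n\ge\frac{(h\ell_n/\nu)^m}{2\ell_{n+1}+2n+3}\ge ch.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo:sharp}}

Let $v=v_n$ and $\Psi_\pm^0=(\psi_n\pm\psi_{n+1})/\sqrt2$. The function $(\mathcal V\mp v)\Psi_\pm^0$ lies in the four sectors above. By Lemma~\ref{lem:coupling}, it is orthogonal to $\psi_{n-1},\dots,\psi_{n+2}$. We can therefore solve
\[
(\HH_h^0-\lambda)\Psi_\pm^1=-(\mathcal V\mp v)\Psi_\pm^0
\]
in these sectors, with a loss $O(h^{-1})$ in norm.

Let $\Theta(r)$ be the distance from $r$ to $[\frac12,2]$. Outside this interval we have $(h\ell_j/r-1)^2-\lambda\ge1/10$. For small $c>0$, Agmon's estimate in these sectors reads
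\[
\|e^{c\Theta/h}\psi\|+\|e^{c\Theta/h}h\partial_r\psi\|\le C\|\psi\|+C\|e^{c\Theta/h}(\HH_h^0-\lambda)\psi\| .
\]
We apply it first to the $\psi_j$. Next, $r^m\le2^me^{m\Theta/2}$, and $mh\le4/(2n+1)$ is small. So we can apply it to $\Psi_\pm^1$ with $c/2$ in place of $c$, and the right side is $O(h^{-C}2^m)$.

Let $\Psi_\pm=\chi(r)(\Psi_\pm^0+t\Psi_\pm^1)$, where $\chi\in C_c^\infty((\frac14,4))$ equals $1$ on $[\frac13,3]$. For $t\le2^{-m}$ we obtain
\[
\|(\HH_h'-\lambda\mp tv)\Psi_\pm\|\le h^{-C}\big(C^mt^2+e^{-c/h}\big).
\]
We take $t=h^{C_0}e^{-C_0/E}$ with $C_0$ large. The function $r^m\cos(m\theta)$ is a polynomial in $q$, so $\A'-e_\theta$ has the required holomorphic extension and bound. Since $1/h=(2n+1)/E$, for $n$ large and $E$ small we have
\begin{equation}\label{eq:split}
\|(\HH_h'-\lambda\mp tv)\Psi_\pm\|\le tv/100,\qquad\|\Psi_\pm-\Psi_\pm^0\|\le1/100 .
\end{equation}

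Let $\|\psi-\psi_n\|\le1/2$. Then $|\langle\psi,\Psi_\pm\rangle|\ge1/6$ for both signs. Given $\mu$, choose the sign for which $|\lambda\pm tv-\mu|\ge tv$. By \eqref{eq:split}, $|\langle(\HH_h'-\mu)\psi,\Psi_\pm\rangle|\ge tv/7$. This proves item (1).

For item (2), we understand the commutator as a quadratic form. By \eqref{eq:split},
\[
|\langle[\HH_h',J]\Psi_+,\Psi_-\rangle+2tv\langle J\Psi_+^0,\Psi_-^0\rangle|\le tv/10 .
\]
The real part of $2\langle J\Psi_+^0,\Psi_-^0\rangle$ is $\langle J\psi_n,\psi_n\rangle-\langle J\psi_{n+1},\psi_{n+1}\rangle\ge1/2$, and the result follows. \qed

\begin{rem}\label{rem:sharp}
Let us compare this with Theorem~\ref{theo:main} when $E\le c/|\log h|$ with $c$ small. Modify $e_\theta$ for $r<1/8$ so that the field is smooth, positive and radial. Apply that theorem with $\Omega=\mathcal A$, at the energy $ME$ with $M$ large. With a radial chart and radial cutoffs, the whole construction commutes with rotations. The normalized vectors $e_j\otimes z^{\ell_n+j}\varphi_0$ are then eigenvectors of $\NN_h$, and they span the sector $\ell_n$.

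By item (3), one of them, say $g$, satisfies $|\langle Ug,\psi_n\rangle|\ge ch^{1/2}$ and has $E_j\le ME$. The vector $Ug$ is a quasimode of accuracy $O(e^{-c/E})$, and the spectral gap in this sector is at least $ch$. So $Ug=\psi_n+o(1)$, up to a phase. On $\mathcal A$, it is also a quasimode of $\HH_h'$ with accuracy $O(e^{-c/E})$. By Theorem~\ref{theo:sharp}, no function within distance $1/4$ of $Ug$ is a quasimode with accuracy better than $e^{-C/E}$.
\end{rem}

\end{document}
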